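\documentclass[oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem*{altaxiom}{Axiom 9$''$}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FCon}{\mathbf{FCon}}
\newcommand{\FHilb}{\mathbf{FHilb}}
\newcommand{\Scalars}{\mathcal{C}}
\newcommand{\SA}{\mathcal{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Comps}{\mathbb{C}}
\newcommand{\pair}[2]{\begin{bsmallmatrix} #1 \\ #2 \end{bsmallmatrix}}

\begin{document}

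\title[Dagger categories and square roots]{Dagger categories and square roots\\[1.5ex]\footnotesize A short proof of the characterisation of finite-dimensional\\Hilbert spaces and linear contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Di Meglio and Heunen's characterisation of the category of finite-dimensional Hilbert spaces and linear contractions. A single continued fraction provides square roots of positive scalars, and these force the self-adjoint scalars to be totally ordered. This replaces both the theory of limits in partially ordered semifields and DeMarr's theorem. In an appendix, we show that the characterisation also holds under Di Meglio and Heunen's alternative completeness axiom, which they left open.
\end{abstract}
\maketitle

\section{Introduction}

Categories of Hilbert spaces can be recognised by axioms that mention neither norms nor real numbers. Heunen and Kornell found such axioms for bounded linear maps~\cite{HK}, and Heunen, Kornell, and Van der Schaaf found them for linear contractions~\cite{HKS}. These results, like the later variants~\cite{LT,PV}, concern categories with infinite-dimensional objects, where Sol\`er's theorem identifies the scalars. Di Meglio and Heunen~\cite{DH} characterised the category \(\FCon\) of \emph{finite-dimensional} Hilbert spaces and linear contractions, where that tool is unavailable.

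They order the positive scalars by declaring that morphisms decrease squared norms, and obtain suprema of bounded increasing sequences from categorical limits; this construction is developed further in~\cite{DH2}. The difficulty is that their order is only known to be partial, and that \(a \leq b\) is not known to make \(b - a\) positive. To overcome this, they prove that direct sums preserve the relevant limits, deduce that addition preserves suprema, develop a calculus of suprema and infima in partially ordered semifields, and transfer completeness to a second partial order on the self-adjoint scalars. DeMarr's theorem on partially ordered fields~\cite{DeMarr} then identifies these with \(\Reals\). To our knowledge, this is the only previous proof.

Our main contribution is that one short lemma replaces all of these steps: \emph{every positive scalar has a positive square root}. Given this, each self-adjoint scalar \(a\) satisfies \(a^2 = s^2\) for some positive \(s\), and so \(a = \pm s\). The order is therefore total, and the textbook characterisation of \(\Reals\) applies.

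Constructing square roots by monotone iteration is classical in operator theory~\cite{RN}, but passing to the limit normally uses the continuity of addition, which is what we wish to avoid proving. We instead iterate a map \(\varphi\) for which \(\varphi(t)\) increases with \(t\) while \(\varphi(t)/t\) decreases. Each of these two properties gives one half of the fixed-point equation. Maps of the form that we use describe ladder networks of resistors, whose fixed points were related to geometric means by Anderson, Morley, and Trapp~\cite{AMT}. The pair of monotonicity conditions is familiar from Krasnosel'ski\u{\i}'s concave operators~\cite{Kras}.

We start from the axioms and assume only textbook linear algebra and category theory, including the basic properties of scalars and dagger biproducts~\cite[Chapter~2]{HV}. The overall plan is that of~\cite{HKS,DH}:
\begin{itemize}
\item in Section~\ref{sec:axioms}, we state the theorem and check the axioms in \(\FCon\);
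\item in Section~\ref{sec:localisation}, we reprove what we need of the scalar localisation of~\cite{HKS};
\item in Section~\ref{sec:order}, we give a direct construction of the order and suprema of~\cite{DH};
\item in Section~\ref{sec:roots}, we construct square roots and identify the scalars;
\item in Section~\ref{sec:finite}, we prove finite dimensionality by a shorter form of the shift argument of~\cite{DH}; and
\item in Section~\ref{sec:final}, we assemble the equivalence.
\end{itemize}
Appendix~\ref{sec:epi}, which the main proof does not use, answers the question in~\cite[Appendix~A]{DH} of whether colimits of epimorphisms can serve as the completeness axiom.

\section{Axioms}
\label{sec:axioms}

Our terminology and the numbering of the axioms agree with~\cite{DH}. A \emph{dagger} on a category is an involutive, identity-on-objects, contravariant functor \(f \mapsto f^\dagger\). A morphism \(f\) is \emph{dagger monic} if \(f^\dagger f = 1\), and is a \emph{dagger isomorphism} if also \(ff^\dagger = 1\). A \emph{dagger rig category} is a category with two symmetric monoidal structures \((\otimes, I)\) and \((\oplus, O)\), the first distributing coherently over the second~\cite{Laplaza}, and with a dagger that commutes with \(\otimes\) and \(\oplus\) and makes all structural isomorphisms dagger isomorphisms. An \emph{equivalence} of dagger rig categories is a full and faithful dagger-preserving functor that is surjective on objects up to dagger isomorphism, and is strong monoidal for both \(\otimes\) and \(\oplus\) via dagger isomorphisms.

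The finite-dimensional Hilbert spaces over \(\mathbb{K} \in \{\Reals, \Comps\}\) and the linear contractions between them form a dagger rig category \(\FCon_{\mathbb{K}}\) under adjoints, tensor products and direct sums. We write \(\FCon\) for either of these two categories.

\begin{theorem}[Di Meglio and Heunen]
\label{thm:main}
A locally small dagger rig category satisfies Axioms~\ref{ax:zero} to~\ref{ax:finite} below exactly when it is equivalent to \(\FCon_\Reals\) or \(\FCon_\Comps\).
\end{theorem}

The axioms are invariant under equivalence, so their necessity amounts to their validity in \(\FCon\). We check this as we go.

\subsection{Familiar axioms}
The first eight axioms come from~\cite{HKS}.

\begin{axiom}\label{ax:zero}
The object \(O\) is terminal.
\end{axiom}

By the dagger, \(O\) is a zero object. The morphisms \(1 \oplus 0\) and \(0 \oplus 1\) therefore give natural injections \(i_1 \colon X \to X \oplus Y\) and \(i_2 \colon Y \to X \oplus Y\), and natural projections \(p_k = i_k^\dagger\). The composite \(p_j i_k\) is \(1\) if \(j = k\) and is \(0\) otherwise.

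\begin{axiom}\label{ax:epic}
The pair \(i_1, i_2\) is jointly epic.
\end{axiom}

\begin{axiom}\label{ax:mix}
Some \(d \colon I \to I \oplus I\) has both \(p_1 d\) and \(p_2 d\) non-zero.
\end{axiom}

\begin{axiom}\label{ax:simple}
The object \(I\) is not a zero object, and every non-zero dagger monomorphism into \(I\) is invertible.
\end{axiom}

\begin{axiom}\label{ax:separator}
For all \(X\) and \(Y\), the morphisms \(x \otimes y\), where \(x \colon I \to X\) and \(y \colon I \to Y\), are jointly epic.
\end{axiom}

Taking \(Y = I\) shows that \(I\) is a \emph{separator}: the morphisms \(I \to X\) are jointly epic.

\begin{axiom}\label{ax:equalisers}
Any two parallel morphisms have a dagger monic equaliser.
\end{axiom}

\begin{axiom}\label{ax:kernels}
Each dagger monomorphism is a kernel of some morphism.
\end{axiom}

\begin{axiom}\label{ax:positive}
Epimorphisms \(x \colon A \to X\) and \(y \colon A \to Y\) satisfy \(x^\dagger x = y^\dagger y\) exactly when \(y = fx\) for some isomorphism \(f\).
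\end{axiom}

In \(\FCon\), Axioms~\ref{ax:zero} to~\ref{ax:separator} are immediate. The equaliser of \(f\) and \(g\) is the inclusion of the subspace on which they agree, and an isometry is a kernel of the projection onto the orthogonal complement of its image. The monomorphisms are the injective contractions and the epimorphisms are the surjective ones. If surjections \(x\) and \(y\) satisfy \(x^\dagger x = y^\dagger y\), then \(xv \mapsto yv\) is a well-defined unitary. Conversely, a contraction with a contractive inverse is unitary. This gives Axiom~\ref{ax:positive}.

\subsection{Completeness axiom}
A \emph{sequential diagram} is one of the shape \(X_1 \to X_2 \to \cdots\). It is \emph{bounded} if it has a cocone whose legs are all monic.

\begin{axiom}\label{ax:colimits}
Bounded sequential diagrams have colimits.
\end{axiom}

In a bounded sequential diagram in \(\FCon\), the maps are injective and the dimensions are bounded, so the maps are eventually bijective. Discarding finitely many terms, we may regard the diagram as one vector space \(V\) with a decreasing sequence of inner-product norms \(\|{\cdot}\|_n\). A cocone is then a linear map \(b\) out of \(V\) with \(\|bv\| \leq \|v\|_\infty\) for all \(v\), where \(\|v\|_\infty = \lim_n \|v\|_n\). The seminorm \(\|{\cdot}\|_\infty\) satisfies the parallelogram law, and it is a norm because some cocone is injective. Hence \((V, \|{\cdot}\|_\infty)\) is a colimit.\footnote{The arXiv version of~\cite{DH} uses the norm pulled back along a bounding cocone. This can be too small, as the constant diagram on \(\mathbb{K}\) with the cocone \(\frac12\) shows.}

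\subsection{Finiteness axiom}
The last axiom holds in \(\FCon\) because an isometry from a finite-dimensional space to itself is surjective.

\begin{axiom}\label{ax:finite}
Each dagger monic endomorphism is a dagger isomorphism.
\end{axiom}

\section{The scalar localisation}
\label{sec:localisation}

From now on, \(\D\) is a locally small dagger rig category satisfying the axioms. In this section, which uses only Axioms~\ref{ax:zero} to~\ref{ax:positive}, we embed \(\D\) in a category where we can do linear algebra. The material is not new: it is condensed from~\cite[Sections~4 and~5]{HKS}, with the factorisation going back to~\cite{HJ} and the construction of negatives to~\cite{Heunen,HK}.

The \emph{scalars} \(I \to I\) of a monoidal category commute with each other. They act on morphisms by \(a \cdot f = \lambda (a \otimes f) \lambda^{-1}\), where \(\lambda\) is the left unitor, and in the symmetric case they move freely through composites and tensor products. We identify \(I \otimes I\) with \(I\).

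\begin{lemma}
\label{lem:basic}
In \(\D\),
\begin{enumerate}
\item\label{item:factor} every morphism has the form \(me\) with \(m\) dagger monic and \(e\) epic;
\item\label{item:split} every split monomorphism is dagger monic; and
\item\label{item:cancel} if \(a\) is a non-zero scalar and \(a \cdot f = a \cdot g\), then \(f = g\).
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{item:factor}, note that cokernels exist by Axiom~\ref{ax:equalisers} and the dagger. Given \(f\), let \(m\) be a dagger monic kernel of a cokernel \(c\) of \(f\), and write \(f = me\). Suppose that \(ge = he\), and let \(k\) be a dagger monic equaliser of \(g\) and \(h\). Then \(f\) factors through \(mk\), which is a kernel of some \(q\) by Axiom~\ref{ax:kernels}. As \(qf = 0\), the morphism \(q\) factors through \(c\), so \(qm = 0\), and so \(m = mk\ell\) for some \(\ell\). Hence \(k\ell = 1\) and \(g = gk\ell = hk\ell = h\).

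For~\ref{item:split}, if \(me\) is split monic, then the epimorphism \(e\) is split monic and so invertible. Axiom~\ref{ax:positive}, applied to \(1\) and \(e\), gives \(e^\dagger e = 1\).

For~\ref{item:cancel}, the scalar \(a\) is epic by~\ref{item:factor} and Axiom~\ref{ax:simple}. For each \(x\) from \(I\) to the domain of \(f\), we have \(fxa = gxa\), and so \(fx = gx\). Now use that \(I\) is a separator.
\end{proof}

By~\ref{item:cancel}, the non-zero scalars are closed under multiplication, and we may form fractions as for an integral domain. Let \(\C\) have the objects of \(\D\), and as morphisms the fractions \(f/a\), with \(f\) a morphism and \(a\) a non-zero scalar of \(\D\), where \(f/a = g/b\) means \(b \cdot f = a \cdot g\). The formulas
\[
\frac{g}{b} \circ \frac{f}{a} = \frac{gf}{ab},
\qquad
\frac{f}{a} \otimes \frac{g}{b} = \frac{f \otimes g}{ab},
\qquad
\Big(\frac{f}{a}\Big)^\dagger = \frac{f^\dagger}{a^\dagger}
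\]
make \(\C\) a dagger symmetric monoidal category with zero object \(O\), and \(f \mapsto f/1\) identifies \(\D\) with a subcategory of it. Every non-zero element of \(\Scalars = \C(I,I)\) is invertible. A \emph{vector} of \(X\) is a morphism \(I \to X\) in \(\C\).

Any two fractions can be put over a common denominator. Hence \emph{a family that is jointly epic or jointly monic in \(\D\) remains so in \(\C\)}.

\begin{proposition}
\label{prop:localisation}
In \(\C\),
\begin{enumerate}
\item\label{item:isometry} every dagger monomorphism lies in \(\D\);
\item\label{item:vector} every non-zero vector \(x\) has \(x^\dagger x \neq 0\), and has the form \(me\) with \(m\) dagger monic and \(e\) invertible;
\item\label{item:biproduct} the morphisms \(i_k\) and \(p_k\) make \(X \oplus Y\) a dagger biproduct; and
\item\label{item:field} the addition induced by these biproducts makes \(\Scalars\) a field.
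\end{enumerate}
\end{proposition}

\begin{proof}
For~\ref{item:isometry}, let \(f/a\) be dagger monic, and factor \(f = me\) as in Lemma~\ref{lem:basic}. Then \(e^\dagger e = (a \cdot 1)^\dagger (a \cdot 1)\), and \(a \cdot 1\) is epic by Lemma~\ref{lem:basic}\ref{item:cancel}. By Axiom~\ref{ax:positive}, \(e = a \cdot u\) for some \(u\) in \(\D\). Thus \(f/a = mu\).

For~\ref{item:vector}, factoring the numerator of \(x\) gives \(x = me\) with \(m\) dagger monic and \(e\) epic in \(\C\). As \(e\) is epic and \(e^\dagger \neq 0\), the scalar \(x^\dagger x = e^\dagger e\) is non-zero, and so invertible. Thus the epimorphism \(e\) is split monic, and so invertible.

For~\ref{item:biproduct}, the projections are jointly monic by Axiom~\ref{ax:epic}, so it remains to find a morphism with given components \(f/a \colon A \to X\) and \(g/a \colon A \to Y\). Take \(d\) from Axiom~\ref{ax:mix}, put \(d_k = p_k d\), and let \(\delta\) be the composite
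\[
A \cong I \otimes A \xrightarrow{\;d \otimes 1\;} (I \oplus I) \otimes A \cong A \oplus A.
\]
The distributor is natural and coherent with the unitors of \(\oplus\), so it identifies \(p_k \otimes 1\) with \(p_k\). Hence \(p_k \delta = d_k \cdot 1\), and \(\big((d_2 \cdot f) \oplus (d_1 \cdot g)\big)\delta / (a d_1 d_2)\) has the required components. We may now add morphisms and use matrix notation, with the dagger acting as the conjugate transpose.

For~\ref{item:field}, we have \(1 \neq 0\) by Axiom~\ref{ax:simple}, so only \(-1\) is missing. Factor \(\Delta = \pair{1}{1} \colon I \to I \oplus I\) as \(me\) using~\ref{item:vector}. As \(p_1\Delta = p_2\Delta\) but \(p_1 \neq p_2\), neither \(\Delta\) nor \(m\) is invertible. By Axiom~\ref{ax:kernels}, \(m\) is thus a kernel in \(\D\) of some \(q \neq 0\). As \(I\) is a separator, \(q^\dagger y = \pair{a}{b}\) is non-zero for some vector \(y\). Now \(a + b = (q\Delta)^\dagger y = 0\), and dividing by whichever of \(a\) and \(b\) is non-zero gives an additive inverse of \(1\).
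\end{proof}

\section{The partial order on positive scalars}
\label{sec:order}

Let \(\Pos\) be the set of scalars \(x^\dagger x\) where \(x\) is a \emph{non-zero} vector. Its elements are non-zero and self-adjoint, and include \(a^\dagger a\) for every non-zero \(a \in \Scalars\). The vectors \(\pair{x}{y}\), \(x \otimes y\) and \(x(x^\dagger x)^{-1}\) show that \(\Pos\) is closed under sums, products and inverses.

Following~\cite{DH}, for \(a, b \in \Pos\), write \(b \leq a\) if \(a = x^\dagger x\) and \(b = (fx)^\dagger (fx)\) for some vector \(x\) and some morphism \(f\) of \(\D\). This section is devoted to the following proposition.

\begin{proposition}
\label{prop:order}
The relation \(\leq\) is a partial order on \(\Pos\) such that
\begin{enumerate}
\item\label{item:monotone} if \(b \leq a\), then \(b + c \leq a + c\) and \(bc \leq ac\) for all \(c \in \Pos\);
\item\label{item:sum} \(a \leq a + b\) for all \(a, b \in \Pos\); and
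\item\label{item:sup} every increasing sequence with an upper bound has a supremum.
\end{enumerate}
\end{proposition}

We first show that the choice of vectors in the definition does not matter.

\begin{lemma}
\label{lem:order}
Non-zero vectors \(x\) and \(y\) satisfy \(y^\dagger y \leq x^\dagger x\) exactly when \(y = fx\) for some \(f\) in \(\D\).
\end{lemma}

\begin{proof}
As morphisms of \(\D\) compose, it suffices to find such an \(f\) when \(x^\dagger x = y^\dagger y\). Factor \(x = me\) as in Proposition~\ref{prop:localisation}\ref{item:vector}. Then \(y^\dagger y = e^\dagger e\), so \(ye^{-1}\) is dagger monic. Both \(ye^{-1}\) and \(m\) lie in \(\D\) by Proposition~\ref{prop:localisation}\ref{item:isometry}, and we take \(f = ye^{-1}m^\dagger\).
\end{proof}

By Proposition~\ref{prop:localisation}\ref{item:vector}, every element of \(\Pos\) is \(x^\dagger x\) for some vector \(x\) that is invertible in \(\C\). For such an \(x\), the lemma reads
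\begin{equation}\tag{$*$}\label{eq:order}
y^\dagger y \leq x^\dagger x \quad\iff\quad yx^{-1} \text{ lies in } \D.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
The relation is reflexive, and it is transitive by Lemma~\ref{lem:order}. If \(x\) and \(y\) are invertible and \(x^\dagger x \leq y^\dagger y \leq x^\dagger x\), then \(yx^{-1}\) is an isomorphism of \(\D\) by~\eqref{eq:order}. It is dagger monic by Lemma~\ref{lem:basic}\ref{item:split}, so \(x^\dagger x = y^\dagger y\). Properties~\ref{item:monotone} and~\ref{item:sum} follow from the equations
\[
(f \oplus 1)\pair{x}{z} = \pair{fx}{z},
\qquad
(f \otimes 1)(x \otimes z) = fx \otimes z,
\qquad
p_1 \pair{x}{y} = x.
\]

For~\ref{item:sup}, write the sequence as \(x_n^\dagger x_n\) with each \(x_n \colon I \to X_n\) invertible. By~\eqref{eq:order}, the morphisms \(x_n x_{n+1}^{-1}\) form a diagram \(\cdots \to X_2 \to X_1\) in \(\D\). Each upper bound \(y^\dagger y\), with \(y \colon I \to Y\) invertible, gives a cone \(x_n y^{-1} \colon Y \to X_n\) in \(\D\), whose legs are epic because they are invertible in \(\C\). There is at least one upper bound, so the diagram has a limit \(\ell_n \colon L \to X_n\) in \(\D\) by Axiom~\ref{ax:colimits} and the dagger.

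For each \(y\) as above, the mediating morphism \(g_y \colon Y \to L\) satisfies \(\ell_n g_y y = x_n\) for all \(n\). As the \(\ell_n\) are jointly monic in \(\C\), the vector \(x = g_y y\) does not depend on \(y\). The equations \(x_n = \ell_n x\) and \(x = g_y y\) show that \(x \neq 0\) and that \(x_n^\dagger x_n \leq x^\dagger x \leq y^\dagger y\) for all \(n\) and all such \(y\). Hence \(x^\dagger x\) is the supremum.
\end{proof}

\section{Square roots and the real or complex numbers}
\label{sec:roots}

We can now identify the scalars, with no further category theory.

\begin{proposition}
\label{prop:scalars}
As an involutive field, \(\Scalars\) is isomorphic to \(\Reals\) or \(\Comps\), in such a way that \((\Pos, \leq)\) becomes the interval \((0, \infty)\) with its usual order.
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}[Square roots]
\label{lem:roots}
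For each \(c \in \Pos\), there is an \(s \in \Pos\) with \(s^2 = c\).
\end{lemma}

\begin{proof}
The elements \(w = 1 + c\), \(u = c/w\) and \(v = c + 1/w\) of \(\Pos\) satisfy \(u + v = w\) and \(uw = c\). Define \(\varphi \colon \Pos \to \Pos\) by
\[
\varphi(t) = u + \frac{v}{1 + w/t},
\qquad\text{so that}\qquad
\frac{\varphi(t)}{t} = \frac{u}{t} + \frac{v}{t + w}.
\]
Sums and products preserve the order, and inversion reverses it (multiply \(b \leq a\) by \(1/(ab)\)). The first formula thus shows that \(\varphi\) preserves the order, and the second that \(t \mapsto \varphi(t)/t\) reverses it. Also \(u \leq \varphi(t) \leq u + v\) for all \(t\), by Proposition~\ref{prop:order}\ref{item:sum}. The sequence given by \(t_1 = u\) and \(t_{n+1} = \varphi(t_n)\) is therefore increasing and bounded. Let \(s\) be its supremum.

For all \(n\), we have \(t_n \leq \varphi(t_n) \leq \varphi(s)\), so \(s \leq \varphi(s)\). For all \(n\), we also have
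\[
\frac{\varphi(s)}{s} \leq \frac{\varphi(t_n)}{t_n} \leq \frac{s}{t_n},
\]
and so \(t_n \leq s^2/\varphi(s)\). Hence \(s \leq s^2/\varphi(s)\), that is, \(\varphi(s) \leq s\). Thus \(s = \varphi(s)\). Multiplying by \(s + w\) gives
\[
s^2 + ws = u(s + w) + vs = c + ws,
\]
and cancelling \(ws\) in the field \(\Scalars\) gives \(s^2 = c\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalars}]
Let \(\SA\) be the field of self-adjoint scalars. If \(a \in \SA\) is non-zero, then \(a^2 \in \Pos\), so \(a^2 = s^2\) for some \(s \in \Pos\), and so \(a = \pm s\). Thus one of \(a\) and \(-a\) is in \(\Pos\), and only one, because \(\Pos\) is closed under sums and omits \(0\). Hence \(\SA\) is a totally ordered field whose set of strictly positive elements is \(\Pos\). On \(\Pos\), this total order is contained in the partial order \(\leq\) by Proposition~\ref{prop:order}\ref{item:sum}, so the two coincide.

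Translating into \(\Pos\), we see that every bounded increasing sequence in \(\SA\) has a supremum. This gives \(\SA \cong \Reals\) in the usual way. Indeed, \(\SA\) is Archimedean, for if \(1, 2, 3, \dots\) had a supremum \(s\), then \(s - 1\) would be a smaller upper bound. And a non-empty set \(S\) that is bounded above has supremum \(\sup a_n\), where \(a_n\) is the largest integer multiple of \(2^{-n}\) that is not an upper bound of \(S\).

Suppose that \(\Scalars \neq \SA\), so that \(j = z - z^\dagger\) is non-zero for some \(z\). Then \(-j^2 = j^\dagger j = s^2\) for some \(s \in \Pos\), and \(i = j/s\) satisfies \(i^2 = -1\) and \(i^\dagger = -i\). Each \(a \in \Scalars\) is uniquely of the form \(b + ic\) with \(b, c \in \SA\), namely with \(b = (a + a^\dagger)/2\) and \(c = (a - a^\dagger)/(2i)\). Hence \(\Scalars \cong \Comps\), with the dagger as conjugation.
\end{proof}

\section{Finite dimensionality}
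\label{sec:finite}

Identify \(\Scalars\) with \(\Reals\) or \(\Comps\) using Proposition~\ref{prop:scalars}. The vectors of each object \(X\) then form an inner-product space \(HX = \C(I, X)\), with \(\langle x | y \rangle = x^\dagger y\).

\begin{proposition}
\label{prop:finite}
Each space \(HX\) is finite dimensional.
\end{proposition}

The idea of contradicting Axiom~\ref{ax:finite} with a right shift comes from~\cite{DH}, where it is credited to Kornell. By constructing the left shift as well, we need only the universal property of one colimit in \(\D\).

\begin{proof}
If not, the Gram--Schmidt process gives an orthonormal sequence \(e_1, e_2, \dots\) in \(HX\). Let \(I^n\) be the direct sum of \(n\) copies of \(I\), and let \(\iota_n, \sigma_n \colon I^n \to I^{n+1}\) and \(\tau_n \colon I^n \to I^n\) be the matrices that send \((a_1, \dots, a_n)\) to
\[
(a_1, \dots, a_n, 0), \qquad (0, a_1, \dots, a_n) \qquad\text{and}\qquad (a_2, \dots, a_n, 0),
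\]
respectively. They lie in \(\D\), because \(\iota_n\) and \(\sigma_n\) are dagger monic and \(\tau_n = \sigma_n^\dagger \iota_n\).

The dagger monomorphisms \([e_1 \; \cdots \; e_n] \colon I^n \to X\) form a cocone on the sequential diagram \((I^n, \iota_n)\), which therefore has a colimit \(j_n \colon I^n \to L\) in \(\D\). As \(\sigma_{n+1}\iota_n = \iota_{n+1}\sigma_n\) and \(\tau_{n+1}\iota_n = \iota_n\tau_n\), there are \(\sigma, \tau \colon L \to L\) in \(\D\) with \(\sigma j_n = j_{n+1}\sigma_n\) and \(\tau j_n = j_n \tau_n\). As \(\tau_{n+1}\sigma_n = \iota_n\), we have \(\tau\sigma = 1\). So \(\sigma\) is dagger monic by Lemma~\ref{lem:basic}\ref{item:split}, and invertible by Axiom~\ref{ax:finite}. Hence \(\tau\) is invertible too. But \(\tau j_1 = j_1\tau_1 = 0\), so \(j_1 = 0\). This is impossible, because \(e_1\) factors through \(j_1\).
\end{proof}

\section{Characterising \texorpdfstring{\(\FCon\)}{FCon}}
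\label{sec:final}

It remains to check that \(H\) restricts to the desired equivalence. As in~\cite{DH}, contractions are recognised by dilating them to isometries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Section~\ref{sec:axioms}. For sufficiency, Proposition~\ref{prop:finite} makes \(H = \C(I, -)\) a functor from \(\C\) to the category \(\FHilb_\Scalars\) of finite-dimensional Hilbert spaces and all linear maps. It preserves sums and daggers, and it is faithful because \(I\) is a separator. It is full because a linear map \(T \colon HX \to HY\) is the image of \(\sum_k (Te_k) e_k^\dagger\), where \((e_k)\) is an orthonormal basis of \(HX\). It is surjective on objects up to unitaries because \(H(I^n) \cong \Scalars^n\) and \(HO = 0\).

If \(f \colon X \to Y\) lies in \(\D\), then \(Hf\) is a contraction, by the definition of \(\leq\) and Proposition~\ref{prop:scalars}. Conversely, if \(Hf\) is a contraction, then the positive operator \(H(1 - f^\dagger f)\) has a positive square root, so \(1 - f^\dagger f = g^\dagger g\) for some \(g \colon X \to X\) in \(\C\). Then \(\pair{f}{g}\) is dagger monic, so \(f = p_1\pair{f}{g}\) lies in \(\D\). Hence \(H\) restricts to an equivalence of dagger categories \(\D \to \FCon_\Scalars\).

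The natural map \(HX \oplus HY \to H(X \oplus Y)\) sending \((x,y)\) to \(\pair{x}{y}\) is unitary by Proposition~\ref{prop:localisation}\ref{item:biproduct}. For the tensor product, we have \(HI = \Scalars\) and
\[
\langle x \otimes y \,|\, x' \otimes y' \rangle = \langle x | x' \rangle \langle y | y' \rangle.
\]
By Axiom~\ref{ax:separator}, a vector of \(X \otimes Y\) is determined by its inner products with the vectors \(x \otimes y\). It follows that \((x', y') \mapsto x' \otimes y'\) is bilinear, and that it induces a natural isometry \(HX \otimes HY \to H(X \otimes Y)\) whose image has zero orthogonal complement. This isometry is thus unitary. The coherence conditions can be checked on single summands for \(\oplus\) and on elementary tensors for \(\otimes\), where they follow from naturality and coherence of the associators, unitors and symmetries.
\end{proof}

\appendix

\section{The alternative completeness axiom}
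\label{sec:epi}

Di Meglio and Heunen also consider an Axiom~9\('\), which consists of the axiom below together with a condition on morphisms between the colimits~\cite[Appendix~A]{DH}. They show that it holds in \(\FCon\) and determines the scalars, and they leave open whether it yields finite dimensionality. It does, even without the extra condition.

\begin{altaxiom}
Sequential diagrams of epimorphisms have colimits.
\end{altaxiom}

\begin{theorem}
\label{thm:epi}
Theorem~\ref{thm:main} remains true with Axiom~9\/\(''\) in place of Axiom~\ref{ax:colimits}.
\end{theorem}

Suppose now that \(\D\) satisfies the modified axioms. We will recover the right shift from the projection onto its graph, in the manner of Stone's characteristic matrix~\cite{Stone}. The following lemma supplies the necessary closed linear spans.

\begin{lemma}
\label{lem:span}
For each sequence \(v_n \colon I \to X\) in \(\D\), there is a dagger monomorphism \(m \colon M \to X\) through which every \(v_n\) factors, such that \(gm = 0\) whenever \(g\) is a morphism of \(\C\) with \(gv_n = 0\) for all \(n\).
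\end{lemma}

\begin{proof}
Put \(q_0 = 1_X\) and \(q_n = c_n q_{n-1}\), where \(c_n\) is a cokernel in \(\D\) of \(q_{n-1}v_n\). The \(c_n\) form a sequential diagram of epimorphisms starting at \(X\). Let \(q\) be the leg at \(X\) of its colimit, and let \(m\) be a dagger monic kernel of \(q\). As \(qv_n = 0\), each \(v_n\) factors through \(m\). If \(gv_n = 0\) for all \(n\), then the numerator of \(g\) factors uniquely through each \(q_n\), and thus through \(q\). Hence \(gm = 0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
In a sequential diagram of surjections in \(\FCon\), the maps are eventually bijective. In the notation of Section~\ref{sec:axioms}, its colimit is the quotient of \(V\) by the null space of the seminorm \(\|{\cdot}\|_\infty\). For the converse, we must replace the two uses of Axiom~\ref{ax:colimits}, in Proposition~\ref{prop:order}\ref{item:sup} and Proposition~\ref{prop:finite}.

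For the first, as inversion reverses the order, it suffices to find the infimum of a decreasing sequence with a lower bound in \(\Pos\). Write the sequence as \(x_n^\dagger x_n\) with each \(x_n \colon I \to X_n\) invertible. By~\eqref{eq:order}, the \(x_{n+1}x_n^{-1}\) form a sequential diagram of epimorphisms in \(\D\). If \(j_n \colon X_n \to L\) is its colimit, then \(x = j_n x_n\) does not depend on \(n\). Each lower bound \(y^\dagger y\) gives a cocone \(yx_n^{-1}\) in \(\D\), and so \(y = gx\) for some \(g\) in \(\D\). Hence \(x \neq 0\), and \(x^\dagger x\) is the infimum. Proposition~\ref{prop:scalars} now follows as before.

For the second, suppose that \(e_1, e_2, \dots\) is an orthonormal sequence in \(HX\). Unit vectors are dagger monic and so lie in \(\D\). Applying Lemma~\ref{lem:span} to the \(e_n\), and replacing \(X\) by \(M\) and \(e_n\) by \(m^\dagger e_n\), we may assume that a morphism of \(\C\) that annihilates every \(e_n\) is zero.

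Now apply Lemma~\ref{lem:span} to the unit vectors \(v_n = \frac{1}{\sqrt2}\pair{e_n}{e_{n+1}}\) of \(X \oplus X\), and put \(\pi = mm^\dagger\). Then \(\pi v_n = v_n\). If a vector \(w\) is orthogonal to every \(v_n\), then \(w^\dagger m = 0\), and so \(\pi w = 0\). This applies to \(\pair{e_n}{-e_{n+1}}\) and to \(\pair{0}{e_1}\), whence
\[
2\pi i_1 e_n = \pair{e_n}{e_{n+1}} = 2\pi i_2 e_{n+1}
\qquad\text{and}\qquad
\pi i_2 e_1 = 0.
\]
The endomorphism \(\sigma = 2p_2 \pi i_1\) of \(X\) therefore satisfies \(\sigma e_n = e_{n+1}\), \(\sigma^\dagger e_{n+1} = e_n\) and \(\sigma^\dagger e_1 = 0\). As \(\sigma^\dagger\sigma - 1\) annihilates every \(e_n\), the morphism \(\sigma\) is dagger monic, and so lies in \(\D\). But \(\sigma\sigma^\dagger e_1 = 0 \neq e_1\), contrary to Axiom~\ref{ax:finite}.
\end{proof}

\end{document}
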